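# Shelling the external activity complex of a pair of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila, Castillo and Samper proved that every linear extension of Las Vergnas's external/internal order shells the external activity complex of a matroid. Berget and Fink generalized the complex to a pair of matroids, proved that it is Cohen–Macaulay, and conjectured that it is shellable. We prove their conjecture. We construct an explicit partial order on the facets, all of whose linear extensions are shellings; it specializes to the external/internal order. As a consequence, the ω-invariant of a matroid counts an explicit set of bases. We show that shellability cannot be strengthened to vertex decomposability. We also prove that if all initial ideals of a complex prime ideal are squarefree, then all of them are shellable.

## 1. Introduction

### 1.1. The complexes

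Let $E=\{1,\dots,n\}$ with $n\ge1$, and let $V=\{x_e,y_e:e\in E\}$. We call $\hat e=\{x_e,y_e\}$ a *pair*, and write $\bar p$ for the other element of the pair containing $p$. For $S\subseteq E$ put $\hat S=\bigcup_{e\in S}\hat e$, $x_S=\{x_e:e\in S\}$ and $y_S=\{y_e:e\in S\}$. A *transversal* of $S$ is a subset of $\hat S$ with exactly one element from each pair in $\hat S$.

Let $M$ be a matroid on $V$ with rank function $r$, such that $r(\hat e)\ge1$ for all $e$. The function $S\mapsto r(\hat S)-1$ is increasing and submodular. By the Edmonds–Rota theorem [Ox, §11.1], there is a matroid $D$ on $E$ in which $I$ is independent if and only if
$$r(\hat S)\ge |S|+1\quad\text{for all nonempty }S\subseteq I. \tag{1}$$
Every circuit $C$ of $D$ satisfies $r(\hat C)=|C|$.

Rado's theorem [Ox, §11.2] says that a set $I$ has an independent transversal if and only if $r(\hat S)\ge|S|$ for all $S\subseteq I$. So every circuit $C$ of $D$ has independent transversals, and these are bases of $M|\hat C$.

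Fix $w:V\to\mathbb R$ that is *generic*, meaning that the numbers $c_e=w(x_e)-w(y_e)$ are linearly independent over $\mathbb Q$. Let $J_C$ be the unique independent transversal of $C$ of minimum weight, and let $T_C=\hat C\setminus J_C$. Define
$$\Delta_w(M)=\{\sigma\subseteq V:\ T_C\not\subseteq\sigma\text{ for every circuit }C\text{ of }D\}.$$
Any $w$ for which all the $J_C$ are unique can be made generic without changing this complex.

Suppose that $M_1,M_2$ are matroids on $E$ with no common loop. Place $M_1$ on $x_E$ and $M_2$ on $y_E$, and take $M=M_1\oplus M_2$. Then $D$ is the *diagonal Dilworth truncation* $D(M_1,M_2)$ of Berget and Fink. The complex $\Delta_w(M)$ is their *external activity complex* $\Delta_w(M_1,M_2)$, described by its nonfaces as in [BF, §1.2]. The case $M_2=U_{1,n}$, the uniform matroid of rank one, is the complex $\mathrm{Act}_<(M_1)$ of Ardila and Boocher [AB].

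### 1.2. Previously known results

- Ardila, Castillo and Samper [ACS, Theorem 1.1] proved that every linear extension of the external/internal order of Las Vergnas [LV] shells $\mathrm{Act}_<(M_1)$. Berget and Morales [BM] proved shellability of an augmented complex, again attached to a single matroid.
- Berget and Fink [BF, Theorem C] proved that $\Delta_w(M_1,M_2)$ is Cohen–Macaulay over $\mathbb C$. They write: "We believe, but cannot prove, that $\Delta_w(M_1,M_2)$ is shellable."
- Wang [W], using [EFL], proved Cohen–Macaulayness over any field and extended it to tuples of matroids.
- Multiplicity-free subvarieties of products of projective spaces are Cohen–Macaulay, by Brion [Br]. Castillo, Cid-Ruiz, Mohammadi and Montaño [CCMM] proved that their *generic* initial ideals have shellable Stanley–Reisner complexes.

To my knowledge, the Berget–Fink conjecture has remained open.

### 1.3. New results

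A *shelling* of a pure complex is an ordering $F_1,F_2,\dots$ of its facets such that the faces of $F_j$ lying in no earlier facet form an interval $[R_j,F_j]$. The set $R_j$ is the *restriction set* of $F_j$ [Bj, §7.2].

For a basis $B$ of $D$ and $e\notin B$, let $C(B,e)$ be the fundamental circuit. For $i\in B$, let
$$m(B,i)=\min\big(\{i\}\cup\{e\notin B: i\in C(B,e)\}\big)$$
be the least element of the fundamental cocircuit. As usual, $i$ is *internally active* if $m(B,i)=i$, and *internally passive* otherwise. Write $IA(B)$ and $IP(B)$ for these two sets. Define
$$F(B)=V\setminus\bigcup_{e\notin B}\big(T_{C(B,e)}\cap\hat e\big),\qquad R(B)=\bigcup_{i\in IP(B)}\big(T_{C(B,\,m(B,i))}\cap\hat i\big). \tag{2}$$
The order on $E$ used here is arbitrary and need not be related to $w$.

**Theorem A.** *Let $M$ and $w$ be as in §1.1.*

1. *The facets of $\Delta_w(M)$ are the sets $F(B)$, and the intervals $[R(B),F(B)]$ partition $\Delta_w(M)$.*
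2. *The transitive closure of the relation "$R(A)\subseteq F(B)$" is a partial order $A\trianglelefteq B$ on the bases of $D$.*
3. *Every linear extension of $\trianglelefteq$ is a shelling of $\Delta_w(M)$, with restriction sets $R(B)$.*

*In particular, $\Delta_w(M_1,M_2)$ is shellable for every pair of matroids with no common loop.*

For pairs of matroids, the description of the facets is due to [BF]; we recover it along the way. The main theorem of [ACS] is the case where $M_2=U_{1,n}$ and the order on $E$ is the order of the weights (§4.1).

Section 4 also gives the homotopy type of every link, a counting formula for the ω-invariant, and a version for any number of matroids. It ends with a pair whose complex is not vertex decomposable.

Our shelling criterion has a second application.

**Theorem B.** *Let $\mathfrak p\subset\mathbb C[z_1,\dots,z_n]$ be a prime ideal whose initial ideal is squarefree for every term order. Then, for every term order, the Stanley–Reisner complex of the initial ideal is shellable.*

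The hypothesis holds for all Cartwright–Sturmfels primes, which include the ideals of multiplicity-free varieties [CDG, §2]. Over $\mathbb C$, Theorem B therefore extends the shellability result of [CCMM] from generic initial ideals to all initial ideals.

## 2. A shelling criterion

In this section $D$ is any matroid on $E$, of rank $\rho$, and a transversal $T_C$ is given for each circuit $C$. Let $\Delta$ be the complex of subsets of $V$ containing no $T_C$. Define $F(B)$ and $R(B)$ by (2).

A face containing $\hat B$ cannot contain the element of $T_{C(B,e)}\cap\hat e$, for any $e\notin B$. Hence:

**(O)** If a face of $\Delta$ contains $\hat B$ and meets every pair, then it equals $F(B)$.

Consider two hypotheses.

**(H1)** $F(B)\in\Delta$ for every basis $B$.

**(H2)** For each $e\in E$ there is a map $\Phi_e$, from the circuits containing $e$ to a totally ordered set, with the following property. If $A$ is a basis with $e\notin A$, and $C\ne C(A,e)$ is a circuit containing $e$ with $T_C\setminus\hat e\subseteq F(A)$, then
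$$\Phi_e(C)<\Phi_e(C(A,e)).$$

If (H1) holds, then $T_C\not\subseteq F(A)$. So in the situation of (H2) we automatically have
$$T_C\cap\hat e=T_{C(A,e)}\cap\hat e. \tag{3}$$

**Proposition 2.1.** *If (H1) and (H2) hold, then all three conclusions of Theorem A hold for $\Delta$.*

*Proof.* **Step 1: acyclicity.** For each $e$, totally order the circuits containing $e$ by $\Phi_e$, breaking ties arbitrarily. Adjoin a least element $*$. Put $\kappa_e(B)=*$ if $e\in B$, and $\kappa_e(B)=C(B,e)$ otherwise. Write $A\prec B$ if $(\kappa_1(A),\dots,\kappa_n(A))$ is lexicographically smaller than $(\kappa_1(B),\dots,\kappa_n(B))$. This is a total order on the bases. We claim that
$$A\prec B\ \Longrightarrow\ R(B)\not\subseteq F(A). \tag{4}$$

Let $e$ be the first position where the two sequences differ. Then $\kappa_e(A)<\kappa_e(B)$, so $e\notin B$. Put $C=C(B,e)$.

Suppose that $T_C\setminus\hat e\subseteq F(A)$. If $e\in A$, then $T_C\subseteq F(A)$, contrary to (H1). If $e\notin A$, then (H2) gives $\kappa_e(B)<\kappa_e(A)$, again a contradiction. So there are $i\in C-e$ and $p\in T_C\cap\hat i$ with $p\notin F(A)$.

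Then $i\in B\setminus A$, so $\kappa_i(A)\neq\kappa_i(B)$ and $i>e$. If $f<e$ and $f\notin B$, then $C(B,f)=C(A,f)\subseteq A+f$, so $i\notin C(B,f)$. Hence $m(B,i)=e$, and $p\in R(B)$. This proves (4).

By (4), $\trianglelefteq$ is a partial order and the intervals $[R(B),F(B)]$ are pairwise disjoint. By (H1), these intervals lie in $\Delta$.

**Step 2: the intervals cover $\Delta$.** Let $\iota$ be the number of independent sets of $D$. The intervals $[IP(B),B]$ partition the independent sets [Cr], so $\iota=\sum_B2^{|IA(B)|}$. We have $|F(B)|=n+\rho$ and $|R(B)|=\rho-|IA(B)|$. So our intervals contain $2^n\iota$ sets in total, and it suffices to prove $|\Delta|\le 2^n\iota$.

We use a one-coordinate-at-a-time comparison in the style of [McD]. For $0\le k\le n$, define a random set $\sigma_k\subseteq V$ by independent fair coin tosses. For $e\le k$, one coin decides whether to include both or neither of $x_e,y_e$. For $e>k$, each of $x_e,y_e$ has its own coin. Since $\hat S\in\Delta$ exactly when $S$ is independent,
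$$\Pr[\sigma_0\in\Delta]=|\Delta|/4^n,\qquad \Pr[\sigma_n\in\Delta]=\iota/2^n.$$

To compare $\sigma_{k-1}$ with $\sigma_k$, condition on their part $\tau$ outside $\hat k$. This part has the same distribution in both cases.

- If $\tau\notin\Delta$, both conditional probabilities of lying in $\Delta$ are $0$.
- If $\tau\cup\hat k\in\Delta$, both are $1$.
- Otherwise, the conditional probability for $\sigma_k$ is $1/2$. Some $T_C$ lies in $\tau\cup\hat k$, and it contains at most one of $x_k,y_k$. So $\tau+x_k$ or $\tau+y_k$ is also a nonface, and the conditional probability for $\sigma_{k-1}$ is at most $1/2$.

Thus $\Pr[\sigma_{k-1}\in\Delta]\le\Pr[\sigma_k\in\Delta]$ for all $k$, which gives $|\Delta|\le2^n\iota$. So the intervals partition $\Delta$. The sets $F(B)$ are distinct and have equal size, so they are the facets.

**Step 3: shellings.** Let $B_1,B_2,\dots$ be a linear extension of $\trianglelefteq$, and let $\sigma\subseteq F(B_j)$.

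If $R(B_j)\subseteq\sigma\subseteq F(B_i)$, then $j\le i$. So a face containing $R(B_j)$ lies in no earlier facet.

If $R(B_j)\not\subseteq\sigma$, then $\sigma\in[R(B_i),F(B_i)]$ for some $i\ne j$. Then $R(B_i)\subseteq F(B_j)$, so $i<j$, and $\sigma$ lies in an earlier facet.

Hence the new faces at step $j$ are exactly those of $[R(B_j),F(B_j)]$. ∎

**Remark 2.2 (links).** Let $\sigma\in\Delta$. A shelling as above induces an order on the facets $F(B)\setminus\sigma$ of $\operatorname{lk}\sigma$, where $\sigma\subseteq F(B)$. A set $\tau\subseteq F(B)\setminus\sigma$ lies in no earlier facet of the link exactly when $R(B)\subseteq\tau\cup\sigma$. So the induced order is a shelling of the link, with restriction sets $R(B)\setminus\sigma$.

## 3. Proof of Theorem A

We return to the setting of §1.1 and verify (H1) and (H2). If $J$ is independent in $M$ and $p\in\operatorname{cl}(J)\setminus J$, let $\gamma(J,p)$ be the unique circuit of $M$ in $J+p$.

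### 3.1. Exchange graphs

We use the optimality criterion for weighted matroid intersection, due to Krogdahl and Fujishige; see [Sch, §41.3]. We state it for the case where the second matroid is the partition matroid of the pairs.

**Fact 3.1.** *Let $N$ be a matroid on $\hat S$. Let $J$ have minimum weight among the transversals of $S$ that are bases of $N$. Form a digraph on $\hat S$ with*

- *an arc $q\to p$ of length $0$ whenever $q\in J$, $p\notin J$ and $J-q+p$ is a basis;*
- *an arc $\bar q\to q$ of length $w(\bar q)-w(q)$ for each $q\in J$.*

*Then no directed cycle has negative length.*

Every directed cycle uses an arc of the second kind. Since $w$ is generic, every directed cycle therefore has *positive* length.

Let $S$ be independent in $D$, let $e\notin S$, and let $b\in\hat e$ be a nonloop of $M$. By (1) and Rado's theorem for $M/b$, the set $S+e$ has an independent transversal containing $b$. Let $J$ be the one of minimum weight. Suppose that $\hat S\cup\hat e\subseteq X\subseteq\operatorname{cl}(J)$. Define a digraph $G(X,J,b)$ on $X$ with

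- *exchange arcs* $q\to p$ of length $0$, for $p\in X\setminus J$ and $q\in\gamma(J,p)-p$;
- *pair arcs* $\bar q\to q$ of length $w(\bar q)-w(q)$, for $q\in J-b$.

No arc enters $b$. A pair arc $\bar q\to q$ is the only arc leaving $\bar q$ and the only arc entering $q$.

**Lemma 3.2.** *Every directed cycle of $G(X,J,b)$ has positive length. Every nonloop in $X$ is reachable from $b$.*

*Proof.* All cycles lie in $\hat S$. So the first claim follows from Fact 3.1 for $(M/b)|\hat S$ and its basis $J-b$.

Let $S'$ be the set of $i\in S$ whose element in $J$ is unreachable. If $p\in\widehat{S'}\setminus J$, then $p$ is unreachable, and so are all elements of $\gamma(J,p)-p$. Hence $J\cap\widehat{S'}$ spans $\widehat{S'}$, and $r(\widehat{S'})=|S'|$. By (1), $S'$ is empty. Finally, every nonloop in $X\setminus J$ receives an arc from $J$. ∎

Distances in these digraphs are therefore well defined. The distance is $\infty$ when there is no path.

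### 3.2. The profile of a circuit

Let $C$ be a circuit of $D$ and let $e\in C$. Write $\hat e=\{a,b\}$ with $a\in T_C$ and $b\in J_C$. Put $G_{C,e}=G(\hat C,J_C,b)$. In this digraph let
$$d(p)=\operatorname{dist}(b,p),\qquad \delta(p)=\operatorname{dist}(p,a).$$
Extend $\delta$ to $V$ by the value $\infty$ outside $\hat C$. For $i\in C-e$ define
$$\ell(i)=d(p)+\delta(p)\qquad(p\in\hat i).$$
Both choices of $p$ give the same value: it is the least length of a walk from $b$ to $a$ that uses the pair arc in $\hat i$.

The *profile* $\Phi_e(C)$ is the list of the numbers $\ell(i)$, for $i\in C-e$, in weakly increasing order, padded with $\infty$ to length $n$. We compare profiles lexicographically.

**Lemma 3.3.**

1. $d(a)+w(a)>w(b)$.
2. *Each $\ell(i)$ is finite. It is an integer combination of the $c_k$ with $k\in C$, in which $c_i$ has nonzero coefficient.*
3. $\delta(p)-w(p)=\delta(\bar p)-w(\bar p)$ *for all $p\in V\setminus\hat e$.*
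4. *For each real $t$, the set $\{p:\delta(p)\le t\}$ is a union of circuits of $M$.*
5. *$\delta$ is injective on $T_C$.*

*Proof.* (1) Suppose $d(a)<\infty$. A shortest path from $b$ to $a$, followed by an arc $a\to b$ of length $w(a)-w(b)$, is a cycle in the digraph of Fact 3.1 for $M|\hat C$. Its length is positive.

(2) Let $S$ be the set of $i\in C$ whose element in $T_C$ can reach $a$. Then $e\in S$. If $p\in T_C\cap\hat S$, then each $q\in\gamma(J_C,p)-p$ can reach $a$. So either $q=b$ or $\bar q$ can reach $a$, and in both cases $q\in\hat S$. Thus $J_C\cap\hat S$ spans $\hat S$, and $r(\hat S)=|S|$. Since $C$ is a circuit, $S=C$.

Together with Lemma 3.2, this shows that $\ell(i)$ is finite. The coefficient of $c_i$ is, up to sign, the number of times the corresponding walk uses the pair arc in $\hat i$. That number is positive.

(3) For $p\in T_C-a$, the only arc leaving $p$ is $p\to\bar p$, which has length $w(p)-w(\bar p)$. The identity is symmetric in $p$ and $\bar p$. Outside $\hat C$, both sides are infinite.

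(4) If $p\in T_C$ and $\delta(p)\le t$, then $\delta\le t$ on all of $\gamma(J_C,p)$. If $q\in J_C$ and $\delta(q)\le t$, the first arc of a shortest path from $q$ to $a$ shows that $q$ lies in one of these circuits.

(5) By the proof of (2), $\delta$ is finite on $T_C$. A path ending at $a$ uses precisely the pair arcs that leave its vertices in $T_C-a$. By genericity, its length determines its set of vertices in $T_C$.

Suppose that $p\ne p'$ lie in $T_C$ and $\delta(p)=\delta(p')$. Then a shortest path from $p$ to $a$ passes through $p'$, and a shortest path from $p'$ to $a$ passes through $p$. The initial segments from $p$ to $p'$ and from $p'$ to $p$ both have length $0$. They form a nontrivial closed walk of length $0$, contradicting Lemma 3.2. ∎

### 3.3. Potentials and (H1)

A *potential* of $M$ is a function $u:V\to\mathbb R\cup\{\infty\}$, finite on nonloops, such that $\{p:u(p)\ge t\}$ is a flat for every real $t$. For loopless $M$, potentials are the points of the Bergman fan. A potential is infinite on loops, and $u(p)\ge\min_{q\in X}u(q)$ whenever $p\in\operatorname{cl}(X)$. Put
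$$F_u=\{p\in V:\ u(p)+w(p)\le u(\bar p)+w(\bar p)\}.$$
This set meets every pair.

**Lemma 3.4.** *Let $u$ be a potential. In the notation of §3.2, if $T_C\setminus\hat e\subseteq F_u$, then $u(p)\ge u(b)+d(p)$ for all $p\in\hat C$. Moreover, $F_u\in\Delta_w(M)$ for every potential $u$.*

*Proof.* Let $p\in\hat C-b$ with $u(p)<\infty$. There is an arc $q\to p$ in $G_{C,e}$ with
$$u(q)+\operatorname{length}(q\to p)\le u(p).$$
If $p\in J_C$, the pair arc works, because $\bar p\in F_u$. If $p\in T_C$, some exchange arc works, because $p\in\operatorname{cl}(\gamma(J_C,p)-p)$.

Follow such arcs backwards from $p$. No vertex repeats, since cycles have positive length. So we arrive at $b$, and the inequality follows.

If $T_C\subseteq F_u$ for some circuit $C$, choose any $e\in C$. The inequality and Lemma 3.3(1) give $u(a)+w(a)>u(b)+w(b)$, contradicting $a\in F_u$. ∎

Let $\rho$ be the rank of $D$. By (1) and the assumption $r(\hat e)\geq1$, we have $r(V)\ge\rho+1$. Truncating $M$ to rank $\rho+1$ does not change which sets $I$ satisfy (1). It also does not change the independent transversals of a circuit of $D$, since these have at most $\rho+1$ elements. So $D$ and all the $T_C$ are unchanged. **For the rest of Section 3 we assume that $r(V)=\rho+1$.**

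Let $A$ be a basis of $D$, let $e\notin A$, and put $C'=C(A,e)$. Write $\hat e=\{a,b\}$ with $a\in T_{C'}$. Let $d',\delta',\ell'$ be the functions of §3.2 for $(C',e)$.

Let $J$ be the independent transversal of $A+e$ that contains $b$ and has minimum weight subject to this. It is a basis of $M$. Put
$$H=G(V,J,b),\qquad u(p)=\operatorname{dist}_H(b,p).$$

**Lemma 3.5.**

1. *$u$ is a potential, $u(b)=0$, and $F_u=F(A)$.*
2. *$u=d'$ on $\widehat{C'}$, and $\delta'(p)=\operatorname{dist}_H(p,a)$ for all $p\in V$. Also $J\cap\widehat{C'}=J_{C'}$.*

*Proof.* (1) By Lemma 3.2, $u$ is finite on nonloops. For $p\notin J$, the value $u(p)$ is the minimum of $u$ on $\gamma(J,p)-p$. Hence
$$\{p:u(p)\ge t\}=\operatorname{cl}\{q\in J:u(q)\ge t\},$$
and $u$ is a potential. For $q\in J-b$ we have $u(q)=u(\bar q)+w(\bar q)-w(q)$. So $\hat A\subseteq F_u$. Lemma 3.4 and (O) give $F_u=F(A)$.

(2) The set $J\cap\widehat{C'}$ is an independent transversal of $C'$, and so a basis of $M|\widehat{C'}$. Replacing it by $J_{C'}$ inside $J$ gives an independent transversal of $A+e$ that contains $b$. Minimality forces $J\cap\widehat{C'}=J_{C'}$.

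It follows that $\gamma(J,p)=\gamma(J_{C'},p)$ for all $p\in T_{C'}$. So $H$ induces $G_{C',e}$ on $\widehat{C'}$, and no arc of $H$ enters $\widehat{C'}$ from outside. Both claims about distances follow. ∎

Lemmas 3.4 and 3.5 prove (H1) for every basis $A\neq E$. If $E$ is a basis, there are no circuits and (H1) is trivial.

### 3.4. Comparing profiles: (H2)

Keep the notation of Lemma 3.5. Let $C\ne C'$ be a circuit containing $e$, with $T_C\setminus\hat e\subseteq F(A)$. Let $d,\delta,\ell$ be the functions for $(C,e)$.

By (3), the graphs $G_{C,e}$ and $G_{C',e}$ have the same distinguished vertices $a$ and $b$. By Lemmas 3.4 and 3.5,
$$d\le u\ \text{ on }\hat C,\qquad d'=u\ \text{ on }\widehat{C'}. \tag{5}$$
The set $C\setminus C'$ is nonempty. Put
$$s=\min_{i\in C\setminus C'}\ell(i),\qquad \eta=\min(\delta,\delta').$$

**Lemma 3.6.** *If $u(p)+\eta(p)<s$, then $\delta(p)=\delta'(p)$.*

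*Proof.* Let $Z$ be the set of $p\in V$ with $u(p)+\eta(p)<s$ and $\delta(p)\ne\delta'(p)$. We must show that $Z$ is empty.

First we show that $Z\subseteq\widehat{C'}-a$. We have $\delta(a)=\delta'(a)=0$. Outside $\hat C\cup\widehat{C'}$, both functions are infinite. If $p\in\hat i$ with $i\in C\setminus C'$, then (5) gives
$$u(p)+\eta(p)\ge d(p)+\delta(p)=\ell(i)\ge s.$$

Next we claim that each $q\in Z$ has an outgoing arc $q\to p$ in $H$ such that
$$\delta(p)\ne\delta'(p)\quad\text{and}\quad\operatorname{length}(q\to p)+\eta(p)\le\eta(q). \tag{6}$$
This suffices. Indeed, $u(p)\le u(q)+\operatorname{length}(q\to p)$, so (6) implies $p\in Z$. The function $\eta$ is finite on $Z$. If $Z$ were nonempty, following such arcs would give a cycle of nonpositive length in $H$, contrary to Lemma 3.2.

If $q\in T_{C'}-a$, the pair arc $q\to\bar q$ satisfies (6). This follows from Lemma 3.3(3), applied to both $\delta$ and $\delta'$.

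Now let $q\in J_{C'}$, and put $t=\eta(q)$. The set $K=V\setminus\operatorname{cl}(J-q)$ is a cocircuit of $M$. The arcs of $H$ leaving $q$ have length $0$, and their heads are exactly the elements of $K-q$. Hence
$$\delta'(q)=\min_{p\in K-q}\delta'(p). \tag{7}$$
Suppose that none of these arcs satisfies (6). Then
$$L:=\{p\in K-q:\delta(p)\le t\}=\{p\in K-q:\delta'(p)\le t\}.$$
There are two cases.

- Suppose $\delta(q)=t<\delta'(q)$. By (7), $L$ is empty. So $K\cap\{\delta\le t\}=\{q\}$.
- Suppose $\delta'(q)=t<\delta(q)$. By (7), $L$ is nonempty and $\delta'=t$ on $L$. In particular $L\subseteq\widehat{C'}\setminus J=T_{C'}$, so $|L|=1$ by Lemma 3.3(5). In this case $K\cap\{\delta\le t\}=L$.

In both cases, $K$ meets $\{\delta\le t\}$ in exactly one element. By Lemma 3.3(4), some circuit of $M$ then meets the cocircuit $K$ in exactly one element, which is impossible. This proves the claim. ∎

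We can now prove (H2). The number $s$ involves some $c_k$ with $k\notin C'$, with nonzero coefficient. So Lemma 3.3(2) and genericity show that no $\ell'(i)$ equals $s$.

Let $I=\{i\in C'-e:\ell'(i)<s\}$. If $i\in I$ and $p\in\hat i$, then $u(p)+\delta'(p)=\ell'(i)<s$. Lemma 3.6 gives $\delta(p)=\delta'(p)<\infty$. Thus $i\in C$, and by (5),
$$\ell(i)=d(p)+\delta(p)\le u(p)+\delta'(p)=\ell'(i).$$

So each of the first $|I|$ entries of $\Phi_e(C)$ is at most the corresponding entry of $\Phi_e(C')$. The circuit $C$ also has an element outside $I$ with $\ell$-value $s$. Hence entry $|I|+1$ of $\Phi_e(C)$ is at most $s$, while that entry of $\Phi_e(C')$ exceeds $s$. Therefore $\Phi_e(C)<\Phi_e(C')$.

This proves (H2). Theorem A follows from Proposition 2.1. ∎

## 4. Consequences and sharpness

### 4.1. The theorem of Ardila, Castillo and Samper

Take $M_2=U_{1,n}$, $w(x_e)=0$, and generic values $w(y_1)<\dots<w(y_n)$. Then $D=M_1$.

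The independent transversals of a circuit $C$ are the sets $x_{C-k}+y_k$ with $k\in C$. So $T_C=y_{C-k}+x_k$ for $k=\min C$. These are the minimal nonfaces of $\mathrm{Act}_<(M_1)$.

If $i\in IP(A)$, the circuit $C(A,m(A,i))$ contains an element smaller than $i$. Hence $R(A)=y_{IP(A)}$. Also, $y_e\notin F(B)$ exactly when $e\notin B$ and $e\neq\min C(B,e)$, that is, when $e$ lies in the externally passive set $EP(B)$. Therefore
$$R(A)\subseteq F(B)\iff IP(A)\cap EP(B)=\emptyset.$$
The right side characterizes the external/internal order [ACS, §2]. So Theorem A specializes to [ACS, Theorem 1.1].

### 4.2. Links and the ω-invariant

A shellable complex is homotopy equivalent to a wedge of top-dimensional spheres, one for each facet that equals its restriction set [Bj]. Remark 2.2 therefore gives the following.

**Corollary 4.1.** *The link of a face $\sigma\in\Delta_w(M)$ is homotopy equivalent to a wedge of spheres of dimension $n+\rho-|\sigma|-1$. The number of spheres is*
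$$\#\{B:\ F(B)\setminus R(B)\subseteq\sigma\subseteq F(B)\}.$$

Let $N$ be a connected loopless matroid of rank $k$ on $E$. Its invariant $\omega(N)$ is the coefficient of $t^k$ in Speyer's polynomial $g_N(t)$. Berget and Fink [BF, proof of Theorem E] show that $\omega(N)=0$ unless $D(N,N)$ has rank $2k-1$. In that case they show
$$\omega(N)=\sum_{|S|=k}\dim\widetilde H_{2k-2}\big(\operatorname{lk}_{\Delta_w(N,N)}(x_{E\setminus S}\cup y_S);\mathbb C\big).$$

**Corollary 4.2.** *Suppose $D(N,N)$ has rank $2k-1$. Then $\omega(N)$ is the number of bases $B$ of $D(N,N)$ such that $IA(B)=\emptyset$ and $F(B)\setminus R(B)$ contains exactly $k$ elements of $y_E$.*

*Proof.* The set $F(B)\setminus R(B)$ meets every pair and has size $n+|IA(B)|$. So it is contained in a transversal $\sigma$ of $E$ exactly when $IA(B)=\emptyset$ and $\sigma=F(B)\setminus R(B)$. Apply Corollary 4.1 to each term of the sum. ∎

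### 4.3. Any number of matroids

**Proposition 4.3.** *The faces of $\Delta_w(M)$ are exactly the subsets of the sets $F_u$, where $u$ ranges over the potentials of $M$.*

*Proof.* Lemma 3.4, which was proved before truncating, gives one inclusion. For a basis $A\ne E$, Lemma 3.5 gives $F(A)=F_u$ for a potential $u$ of the truncation. This $u$ is also a potential of $M$, because flats of the truncation are flats of $M$ and the loops agree.

If $A=E$, adjoin to $M$ a new pair forming a direct summand $U_{1,2}$, and extend $w$ generically. This adds a loop to $D$. Apply the previous case and restrict the potential to $V$. ∎

Let $N$ be a matroid on a nonempty set $U$ that is partitioned into blocks, each containing a nonloop. Let $w\in\mathbb R^U$ have $\mathbb Q$-linearly independent coordinates. Let $\Gamma$ be the complex of sets $\sigma\subseteq U$ with the following property: for some potential $u$ of $N$, every element of $\sigma$ minimizes $u+w$ on its block.

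Taking $N=M_1\oplus\dots\oplus M_k$ on $[k]\times E$, with blocks $[k]\times\{e\}$, gives an external activity complex for $k$ matroids. For $k=2$ it is $\Delta_w(M_1,M_2)$, by Proposition 4.3. Complexes for tuples were introduced by Wang [W]; we use only the definition just given.

**Corollary 4.4.** *$\Gamma$ is shellable.*

*Proof.* Let $P$ be the direct sum of the rank-one uniform matroids on the blocks. Its potentials are the real functions $v$ that are constant on blocks. Form $\Delta_w(N,P)$ with $w(x_p)=w(p)$ and $w(y_p)=0$.

By Proposition 4.3, $x_\sigma\cup y_U$ is a face exactly when there are potentials $u$ of $N$ and $v$ of $P$ with $v\le u+w$ on $U$ and equality on $\sigma$. This says that $\sigma\in\Gamma$. So $\Gamma$ is isomorphic to the link of $y_U$, and Remark 2.2 applies. ∎

### 4.4. Vertex decomposability fails

A pure vertex decomposable complex that is not a simplex has a vertex whose deletion is pure [PB].

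**Proposition 4.5.** *There are two rank-two matroids on eight elements, and a generic $w$, such that $\Delta_w(M_1,M_2)$ is not vertex decomposable.*

*Proof.* Use the ground set $\{i^+,i^-:i\in\mathbb Z/4\}$. Let $M_1$ have parallel classes $\{1^\pm,2^\pm\}$ and $\{3^\pm,4^\pm\}$. Let $M_2$ have parallel classes $\{2^\pm,3^\pm\}$ and $\{4^\pm,1^\pm\}$. Choose $c_{i^+}$ within $1/4$ of $1$, and $c_{i^-}$ within $1/4$ of $-1$.

Each $C=\{i^+,i^-\}$ is a circuit of $D$, with $T_C=\{x_{i^+},y_{i^-}\}$.

Each $C=\{e_1,e_2,e_3,e_4\}$ with $e_i\in\{i^+,i^-\}$ is also a circuit. Its only independent transversals are $\{x_{e_1},y_{e_2},x_{e_3},y_{e_4}\}$ and the complement of this set in $\hat C$. So $T_C$ uses $x$ on whichever of $\{e_1,e_3\}$ and $\{e_2,e_4\}$ has the larger sum of $c$-values, and $y$ on the other. Choosing $(i+2)^-$ and three plus signs gives $y_{i^+}\in T_C$. Reversing all signs gives $x_{i^-}\in T_C$.

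Thus every $p\in V$ lies in some $T_C$. If $p\in T_C\cap\hat e$, extend $C-e$ to a basis $B$. Then $e\notin B$, and $F(B)$ contains $\bar p$ but not $p$. Applying this to $\bar p$ gives a basis $B'$ with $e\notin B'$ and $p\in F(B')$.

The face $F(B')-p$ contains $\widehat{B'}$, so the only facet containing it is $F(B')$. Hence the deletion of $p$ has maximal faces $F(B)$ and $F(B')-p$, of different sizes. So no vertex has a pure deletion. ∎

## 5. Proof of Theorem B

We apply Proposition 2.1 again. Points of a complex variety replace potentials, and the maximum modulus principle gives (H2).

**Circuit polynomials.** Let $D$ be the algebraic matroid of $\mathfrak p$. A set $S$ is independent in $D$ when $\mathfrak p\cap\mathbb C[z_i:i\in S]=0$. For a circuit $C$, the ideal $\mathfrak p\cap\mathbb C[z_i:i\in C]$ is generated by an irreducible polynomial $f_C$ that involves every $z_i$ with $i\in C$.

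For $e\in C$, take a lexicographic order in which the variables outside $C$ are largest, followed by $z_e$. By elimination, $\operatorname{in}(\mathfrak p)\cap\mathbb C[z_i:i\in C]$ is generated by $\operatorname{in}(f_C)$. This ideal is radical, so $f_C$ has degree one in $z_e$. Thus $f_C$ is multiaffine.

Now fix an arbitrary term order. Put $z_i=x_i/y_i$ and $h_C=f_C\prod_{i\in C}y_i$. The monomials of $h_C$ are transversals of $C$. Let $T_C$ be the one that comes from the leading term of $f_C$, and let $\Delta$ be the resulting complex of Section 2.

For distinct $e,i\in C$, put
$$W_{C,e,i}=\partial_ef_C\,\partial_if_C-f_C\,\partial_e\partial_if_C.$$
Up to sign, this is the determinant of the $2\times2$ coefficient matrix of $f_C$ as a polynomial in $z_e,z_i$. It is nonzero: otherwise the irreducible $f_C$ would divide one of its nonzero partial derivatives.

**Rescaling.** Fix a finite Gröbner basis $\mathcal G$ of $\mathfrak p$. Choose a weight vector $\nu$ that selects the leading terms of all the $f_C$, all the $W_{C,e,i}$, and all elements of $\mathcal G$. Rescale $z_i\mapsto t^{\nu_i}z_i$ with $t$ large. This does not change $\operatorname{in}(\mathfrak p)$.

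We may therefore assume the following *dominance* property, called lopsidedness in [Pu]. In each of these polynomials, the modulus of the leading coefficient exceeds the sum of the moduli of the other coefficients.

**Verification of (H1).** Let $Y$ be the closure of the variety of $\mathfrak p$ in $(\mathbb P^1)^n$. Every $h_C$ vanishes on $Y$. For $z\in Y$ put
$$F_z=\{x_i:|z_i|\ge1\}\cup\{y_i:|z_i|\le1\}.$$
If $T_C\subseteq F_z$, normalize the homogeneous coordinates in $T_C$ to be $1$. Their partners have modulus at most $1$, so dominance gives $h_C(z)\ne0$, a contradiction. Thus $F_z\in\Delta$.

For a basis $A$, the projection $Y\to(\mathbb P^1)^A$ is dominant and has closed image, so it is surjective. In particular there are points $z\in Y$ with $|z_i|=1$ for all $i\in A$. By (O), every such point has $F_z=F(A)$. This proves (H1).

**Verification of (H2).** Let $e\in C$, and write $\hat e=\{a,b\}$ with $a\in T_C$. For $i\in C-e$, put $\zeta_i=\bar p/p$, where $p\in T_C\cap\hat i$. Then
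$$h_C\Big/\prod_{p\in T_C-a}p=aP(\zeta)+bQ(\zeta)$$
for multiaffine polynomials $P,Q$. The constant term of $P$ is the leading coefficient of $f_C$. By dominance, $P$ has no zero on the closed unit polydisc.

Put $g_C=-Q/P$, and let $\mu_e(C)$ be the maximum of $|g_C|$ on that polydisc. If $z\in Y$ and $T_C\setminus\hat e\subseteq F_z$, then $\zeta(z)$ lies in the polydisc, and
$$(a/b)(z)=g_C(\zeta(z)). \tag{8}$$

We claim that the maximum $\mu_e(C)$ is attained only at points with all $|\zeta_i|=1$. Suppose it is attained at a point where $S=\{i:|\zeta_i|<1\}$ is nonempty. By the maximum modulus principle, $g_C$ stays constant as the coordinates in $S$ vary over the disc. So for $i\in S$, the derivative $\partial g_C/\partial\zeta_i$ vanishes at some point of the unit torus.

The numerator of this derivative is $Q\,\partial_{\zeta_i}P-P\,\partial_{\zeta_i}Q$. By the determinant description, it equals $\pm W_{C,e,i}$ times a Laurent monomial. By dominance it has no zero on the unit torus. This contradiction proves the claim.

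Now let $A$, $e$ and $C\neq C'=C(A,e)$ be as in (H2). By (3), both circuits give the same $a$ and $b$. Choose $z\in Y$ with $|z_i|=1$ for all $i\in A$, and with its coordinates in $C'-e$ maximizing $|g_{C'}|$. Then $F_z=F(A)$, so (8) applies to both circuits.

Since $C\ne C'$, some $i\in C-e$ lies outside $A$. The set $F(A)$ contains only one element of $\hat i$, so $|\zeta_i(z)|<1$ in the coordinates belonging to $C$. By the claim,
$$\mu_e(C')=|(a/b)(z)|=|g_C(\zeta(z))|<\mu_e(C).$$
So (H2) holds with $\Phi_e=-\mu_e$, and Proposition 2.1 applies to $\Delta$.

**The initial complex.** Let $\Gamma$ be the Stanley–Reisner complex of $\operatorname{in}(\mathfrak p)$, and let $\sigma\subseteq E$.

If $x_\sigma\cup y_E\notin\Delta$, then some $\operatorname{in}(f_C)$ divides $\prod_{i\in\sigma}z_i$. So $\sigma\notin\Gamma$.

If $x_\sigma\cup y_E\in\Delta$, it lies in some facet $F(A)=F_z$. Then $|z_i|\le1$ for all $i$, with equality for $i\in\sigma$. In particular, $z$ lies in the affine variety of $\mathfrak p$. By dominance, an element of $\mathcal G$ whose leading monomial is supported in $\sigma$ could not vanish at $z$. So there is no such element, and $\sigma\in\Gamma$.

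Thus $\Gamma\cong\operatorname{lk}_\Delta(y_E)$, which is shellable by Remark 2.2. ∎

The last step recovers the known fact that multiaffine circuit polynomials form a universal Gröbner basis [HL]. Our proof of Theorem B uses the complex absolute value, and we make no claim about it in positive characteristic.

## References

- [AB] F. Ardila and A. Boocher, *The closure of a linear space in a product of lines*, J. Algebraic Combin. 43 (2016), 199–235.
- [ACS] F. Ardila, F. Castillo and J. A. Samper, *The topology of the external activity complex of a matroid*, Electron. J. Combin. 23(3) (2016), P3.8; arXiv:1410.3870.
- [BF] A. Berget and A. Fink, *The external activity complex of a pair of matroids*, arXiv:2412.11759.
- [BM] A. Berget and D. Morales, *The augmented external activity complex of a matroid*, arXiv:2401.17470.
- [Bj] A. Björner, *The homology and shellability of matroids and geometric lattices*, in Matroid Applications, Cambridge Univ. Press, 1992, 226–283.
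- [Br] M. Brion, *Multiplicity-free subvarieties of flag varieties*, Contemp. Math. 331 (2003), 13–23.
- [CCMM] F. Castillo, Y. Cid-Ruiz, F. Mohammadi and J. Montaño, *K-polynomials of multiplicity-free varieties*, arXiv:2212.13091.
- [CDG] A. Conca, E. De Negri and E. Gorla, *Radical generic initial ideals*, arXiv:2108.10115.
- [Cr] H. Crapo, *The Tutte polynomial*, Aequationes Math. 3 (1969), 211–229.
- [EFL] C. Eur, A. Fink and M. Larson, *Vanishing theorems for combinatorial geometries*, arXiv:2510.05207.
- [HL] D. Huang and M. Larson, *Fine multidegrees, universal Gröbner bases, and matrix Schubert varieties*, arXiv:2410.02135.
- [LV] M. Las Vergnas, *Active orders for matroid bases*, European J. Combin. 22 (2001), 709–721.
- [McD] C. McDiarmid, *Clutter percolation and random graphs*, Math. Programming Stud. 13 (1980), 17–25.
- [Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford Univ. Press, 2011.
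- [PB] J. S. Provan and L. J. Billera, *Decompositions of simplicial complexes related to diameters of convex polyhedra*, Math. Oper. Res. 5 (1980), 576–594.
- [Pu] K. Purbhoo, *A Nullstellensatz for amoebas*, Duke Math. J. 141 (2008), 407–445.
- [Sch] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
- [W] Y. Wang, *Grothendieck weights and K-theoretic positivity for matroids*, arXiv:2608.09844.
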